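\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prp}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{dfn}{Definition}
\newtheorem{asm}{Assumption}
\newtheorem{rmk}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\Dh}{\widehat{\Delta}}
\newcommand{\cB}{\mathcal{B}}

\title{\textbf{An optimal data-dependent equivalence margin under unknown variance}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The standard model for equivalence assessment is a Gaussian estimate with unknown variance.
It has lacked a finite-sample optimal procedure, and practice relies on the two one-sided tests (TOST).
We construct a data-dependent margin that is valid, never exceeds the TOST margin, and is uniformly optimal up to an explicit error $\delta$.
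At every fixed margin, mean and variance, it certifies equivalence with probability at least the power of any unbiased test, minus $\delta$.
At the 5\% level, $\delta<10^{-10}$ from 40 degrees of freedom onward, and $\delta$ decays faster than exponentially.
The margins are nested in the level, so they also yield post-hoc valid equivalence curves.
The error cannot be removed: in the same range, the test of Brown, Hwang and Munk is admissible, but no uniformly most powerful unbiased test exists.
The proofs treat equivalence testing as an optimal transport problem with a capacity constraint.
\end{abstract}

\section{Introduction}

Most equivalence studies lead to the same statistical problem.
One observes independent variables
\[
X\sim\mathcal N(\mu,\sigma^2),\qquad S^2\sim\sigma^2\chi^2_\nu ,
\]
with $\mu$ and $\sigma$ unknown, and wishes to reject $H_0^\Delta:|\mu|\ge\Delta$ in favor of $|\mu|<\Delta$.
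One-sample, parallel-group and crossover designs all reduce to this model, with $S/\sqrt\nu$ as the standard error.

If $\sigma$ is known, a uniformly most powerful test exists.
Koobs and Koning (2026) extend this one-parameter theory to e-values.
They also argue that a study should report a data-dependent margin $\Dh_\alpha$ with $\Pr(\Dh_\alpha\le|\mu|)\le\alpha$, and they ask how optimality can be expressed in terms of such margins.

Unknown $\sigma$ lies outside that theory, and for this case they fall back on an e-value version of the TOST.
The TOST corresponds to the margin $|X|+tS/\sqrt\nu$, where $t$ is the upper $\alpha$-quantile of Student's $t_\nu$ distribution.
Its power tends to zero as $\sigma$ grows.
So the basic question remains: what is the best procedure when the variance is unknown?

\subsection{A margin that is uniformly optimal}

Our main result is that one margin does essentially as well as every unbiased test.
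Suppose that $\alpha<1/2$ and $\nu\ge\max\{40,14t^2\}$.
For $\alpha=0.05$ this just means $\nu\ge40$.
We construct a valid margin $\Dh_\alpha$ such that
\begin{equation}\label{eq:intro}
\Pr_{\mu,\sigma}(\Dh_\alpha\le\Delta)\ \ge\ \E_{\mu,\sigma}[\psi]-\delta
\end{equation}
for every $\Delta>|\mu|$, every $\sigma>0$ and every unbiased level-$\alpha$ test $\psi$ of $H_0^\Delta$.
Here
\begin{equation}\label{eq:delta}
\delta=\Bigl(\frac{4t^2}{\nu+t^2}\Bigr)^{\nu/2}+2\Pr(\chi^2_{\nu+1}<6)\ <\ 10^{-10}.
\end{equation}
For fixed $\alpha$, we have $\delta\le(K/\nu)^{\nu/2}$ with a constant $K$.

The competitor $\psi$ may be tailored to $\Delta$, $\mu$ and $\sigma$.
Hence \eqref{eq:intro} says two things.
For a fixed $\Delta$, it gives a test that is uniformly most powerful unbiased (UMPU) up to $\delta$.
It also shows that reporting a margin costs at most $\delta$ in power relative to fixing $\Delta$ in advance.

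\subsection{Why an error term is needed}

We also show that no exact UMPU test exists in this range, for $\alpha\le1/4$.
The unbiased test of Brown, Hwang and Munk (1997) beats each other unbiased test when $\sigma$ is small enough.
It is therefore admissible, and it is the only candidate.
However, a local modification beats it at some $\sigma$.

\subsection{Technical contributions}

We use the squared distances from $(X,S)$ to the points $(\pm\Delta,0)$ as coordinates.
In these coordinates, an unbiased test is a density bounded by one with two prescribed marginals, and its power is the integral of a supermodular function.
Maximizing power is thus a transport problem with a capacity constraint.

We give explicit dual potentials for this problem as alternating series.
They certify the \emph{same} rejection region at every alternative, outside an event of probability below $\delta$.
The certificate needs the region to be star-shaped, which is also what allows the tests to be inverted into a margin.
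Proving this shape is the second main step.

\subsection{Relationship to literature}

The TOST is due to Schuirmann (1987), and Hsu et al.\ (1994) study the associated confidence intervals.
Berger and Hsu (1996) and Brown, Hwang and Munk (1997) construct uniformly more powerful tests.
Our construction is a modification of the recursion in the latter paper, whose use of circles goes back to Hodges and Lehmann (1954).
Those improvements are measured against the TOST, whereas \eqref{eq:intro} is measured against the whole power envelope.
Perlman and Wu (1999) criticize the shape of the improved regions; see Remark~\ref{rmk:zero}.

The optimality results we know of for this model are asymptotic.
Romano (2005) derives asymptotically uniformly most powerful tests.
Insolia et al.\ (2025) give an adjusted TOST that is optimal among such adjustments in large samples.
Romano also remarks, without proof, that unbiasedness does not lead to an optimal test when $\sigma$ is unknown.
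As reported by Tsuda (2001), Munk (2000) found an unbiased test that beats the Brown--Hwang--Munk test at some alternative for $\nu=1$ and $\alpha=1/3$.
Theorem~\ref{thm:exact} proves nonexistence at conventional levels, while Theorem~\ref{thm:main} shows that it has no practical consequence there.

Capacity-constrained transport is studied by Korman and McCann (2015), and greedy solutions for supermodular rewards by Hoffman (1963).
Elliott, M\"uller and Watson (2015) certify near-optimal weighted average power with numerical dual bounds.
Our bound is analytic and holds at all alternatives at once.

\section{Background: unbiased tests and circles}

A test is a measurable function $\psi(x,s)\in[0,1]$ on the half-plane $s>0$.
By rescaling, we take $\Delta=1$ when we discuss a single test.
Put
\[
u=(x-1)^2+s^2,\qquad v=(x+1)^2+s^2=u+4x .
\]
We call the level sets of $u$ \emph{rows} and those of $v$ \emph{columns}.
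They are semicircles around $(1,0)$ and $(-1,0)$, and the reflection $x\mapsto-x$ exchanges them.
With respect to $m(dx\,ds)=s^{\nu-1}dx\,ds$, the density of $(X,S)$ is proportional to
\begin{equation}\label{eq:f}
f(u,v)=e^{-au-bv},\qquad a=\frac{1+\mu}{4\sigma^2},\quad b=\frac{1-\mu}{4\sigma^2}.
\end{equation}

Define angles $\theta,\eta\in(0,\pi)$ by $\cos\theta=(1-x)/\sqrt u$ and $\cos\eta=(1+x)/\sqrt v$.
If $\mu=1$, then $u$ is complete and sufficient.
Given $u$, the angle $\theta$ then has distribution function
\[
F(\varphi)=\int_0^\varphi\sin^{\nu-1}\Big/\int_0^\pi\sin^{\nu-1}.
\]
The same holds for $v$ and $\eta$ if $\mu=-1$.
Row and column means refer to these conditional laws.

\begin{dfn}[Conditional validity]
A test is conditionally valid at level $\alpha$ if almost all of its row and column means are at most $\alpha$.
\end{dfn}

An unbiased level-$\alpha$ test has rejection probability exactly $\alpha$ when $|\mu|=1$.
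By completeness, its row and column means equal $\alpha$ (Lehmann and Romano, 2005, Chapter 4).
So the conditionally valid tests include all unbiased tests and all similar tests.
They also include the TOST.

\section{Constructing the margin}\label{sec:construction}

\begin{asm}\label{asm}
We have $0<\alpha<1/2$, $\nu\ge40$ and $\nu\ge14t^2$.
\end{asm}

Let $c=t/\sqrt{\nu+t^2}$ and $\xi=\arccos c$, so that $F(\xi)=\alpha$.
The TOST rejects if $\theta<\xi$ and $\eta<\xi$.
Assumption~\ref{asm} gives $c\le1/\sqrt{15}<0.26$.
The numerical bound in \eqref{eq:delta} follows from $(4/15)^{20}<4\cdot10^{-12}$ and $2\Pr(\chi^2_{41}<6)<7\cdot10^{-11}$.

We describe the right-hand boundary $\Gamma$ of our rejection region.
It meets row $u$ at one point $P(u)$, with angle $\theta(u)$.
We write $x(u)$ for the abscissa of this point, $\eta(u)$ for its other angle, and $g(u)=u+4x(u)$ for its column.

We start along the TOST boundary, by setting $\theta(u)=\xi$ for $u\le4$.
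There $g(u)=u+4-4c\sqrt u$.
At $u_0=16c^2$ we have $g(u_0)=4$ and $\eta(u_0)=\pi-2\xi$.
We put $\alpha_0=\alpha-F(\pi-2\xi)$ and continue the curve by
\begin{equation}\label{eq:rec}
F\bigl(\theta(g(u))\bigr)=\alpha_0+F\bigl(\eta(u)\bigr),\qquad u\ge u_0 .
\end{equation}
The mirror image of $P(u)$ lies on row $g(u)$ at angle $\eta(u)$.
So \eqref{eq:rec} says that $\Gamma$ and its mirror image cut an arc of probability $\alpha_0$ from that row.

\begin{prp}\label{prp:shape}
Under Assumption~\ref{asm}, the recursion defines $\Gamma$ for all $u>0$.
It is the graph $x=h(s)$ of a continuous positive function on $(0,\infty)$, with $h(s)/s$ non-increasing and $h(s)\ge1-ts/\sqrt\nu$.
The region
\[
C=\{|x|<h(s)\}=\{v<g(u),\ u<g(v)\}
\]
has all row and column means in $[\alpha_0,\alpha]$, and $\alpha_0\ge(1-(2c)^\nu)\alpha$.
\end{prp}

The proof is in Appendix~\ref{app:shape}.
As $h(s)/s$ is non-increasing, the regions $\Delta C$ grow with $\Delta$.
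We can therefore invert them into the margin
\[
\Dh_\alpha=\inf\{\Delta>0:|X|<\Delta\,h(S/\Delta)\}.
\]

\begin{rmk}[The starting rule]
Brown, Hwang and Munk give every row probability exactly $\alpha$.
This creates a square-root singularity in their boundary, at which star-shapedness fails.
We avoid it by giving up the fraction $1-\alpha_0/\alpha\le(2c)^\nu$ of the level.
\end{rmk}

\section{Optimality of the margin}\label{sec:opt}

\subsection{Main result}

\begin{thm}\label{thm:main}
Under Assumption~\ref{asm}, the following hold for all $\mu\in\mathbb R$ and $\sigma>0$.
\begin{enumerate}
\item[(i)] $(1-(2c)^\nu)\alpha\le\Pr_{\mu,\sigma}(\Dh_\alpha\le|\mu|)\le\alpha$.
\item[(ii)] $\Dh_\alpha\le|X|+tS/\sqrt\nu$ for every realization.
\item[(iii)] For every $\Delta>|\mu|$ and every test $\psi$ of $H_0^\Delta$ that is conditionally valid at level $\alpha$,
\[
\Pr_{\mu,\sigma}(\Dh_\alpha\le\Delta)\ge\E_{\mu,\sigma}[\psi]-\delta .
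\]
\end{enumerate}
\end{thm}

Koobs and Koning value a margin by the loss bound that it gives a decision maker.
Corollary~\ref{cor:loss} states our optimality in those terms, for all bounded monotone losses at once.

\begin{cor}\label{cor:loss}
Let $\widetilde\Delta$ be a margin whose tests $\I\{\widetilde\Delta\le\Delta\}$ are conditionally valid at level $\alpha$, such as any margin with exact coverage.
Under Assumption~\ref{asm}, for every non-decreasing $\Lambda:[0,\infty]\to[0,1]$ and all $(\mu,\sigma)$,
\[
\E_{\mu,\sigma}\bigl[\Lambda(\Dh_\alpha\vee|\mu|)\bigr]\le\E_{\mu,\sigma}\bigl[\Lambda(\widetilde\Delta\vee|\mu|)\bigr]+\delta .
\]
\end{cor}

\begin{proof}
By Theorem~\ref{thm:main}(iii) and right-continuity, the distribution function of $\Dh_\alpha\vee|\mu|$ is everywhere at least that of $\widetilde\Delta\vee|\mu|$, minus $\delta$.
Integrate over the level sets of $\Lambda$.
\end{proof}

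\begin{rmk}[Small margins]\label{rmk:zero}
By part (i), $\Dh_\alpha=0$ with probability close to $\alpha$ when $\mu=0$.
This is forced by nearly exact coverage, and it happens with known variance too.
Correspondingly, $C$ is unbounded in $s$, a feature to which Perlman and Wu object.
One may always report a larger margin without losing validity, but part (iii) then need not hold.
\end{rmk}

\subsection{Comments on the proof of Theorem~\ref{thm:main}}

Suppose that $\Psi=f(u,v)-A(u)-B(v)$ is non-negative on $C$ and non-positive off $C$.
The Neyman--Pearson argument then shows that $C$ is most powerful among tests with the same row and column means.

Requiring $\Psi=0$ on the boundary of $C$ leads to alternating series for $A$ and $B$.
Inside $C$, the value of $\Psi$ becomes an alternating sum over a staircase of rectangles.
The rectangles may grow, but star-shapedness limits their growth.
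The decay of $f$ outweighs this growth once $\min\{u,v\}\ge6\sigma^2$, and the opposite event gives the second term of $\delta$.
Appendix~\ref{app:main} contains the details.

\section{Equivalence curves}\label{sec:curves}

Fix $\nu\ge40$, and let $I_\nu$ be the interval of levels that satisfy Assumption~\ref{asm}.
For smaller positive levels, let $\Dh_\alpha$ be the TOST margin, and put $\Dh_0=\infty$.

\begin{prp}\label{prp:nested}
For every realization, $\alpha\mapsto\Dh_\alpha$ is non-increasing on $[0,1/2)$.
\end{prp}

The proof is in Appendix~\ref{app:nested}.
The tests are thus nested in both $\Delta$ and $\alpha$, and define a p-value for every margin.
Calibrating these p-values (Vovk and Wang, 2021) gives curves from which the level may be chosen after seeing the data.

\begin{cor}\label{cor:curve}
Let $\gamma:(0,\infty)\to[0,1/2)$ be non-decreasing with $\int_0^\infty\gamma(q)q^{-2}dq\le1$.
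Then, for every data-dependent level $\widetilde q>0$ and all $(\mu,\sigma)$,
\[
\E_{\mu,\sigma}\bigl[\I\{\Dh_{\gamma(\widetilde q)}\le|\mu|\}/\widetilde q\,\bigr]\le1 .
\]
The curve $q\mapsto\Dh_{\gamma(q)}$ never exceeds the TOST curve with the same $\gamma$.
At each $q$ with $\gamma(q)\in I_\nu$, it is optimal in the sense of Corollary~\ref{cor:loss}, at level $\gamma(q)$.
\end{cor}

\begin{proof}
If the variable inside the expectation exceeds $w$, then $\Dh_{\gamma(1/w)}\le|\mu|$ by Proposition~\ref{prp:nested}.
This has probability at most $\gamma(1/w)$, which integrates to at most one over $w>0$.
The other claims follow from Theorem~\ref{thm:main}(ii) and Corollary~\ref{cor:loss}.
\end{proof}

The displayed inequality is the uniform validity of Koobs and Koning.

\section{Exact optimality is impossible}\label{sec:exact}

Let $\phi_B$ be the unbiased test of Brown, Hwang and Munk for $\Delta=1$.
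We recall its construction in Appendix~\ref{app:exact} and derive there every property that we use.

\begin{thm}\label{thm:exact}
Suppose that Assumption~\ref{asm} holds and $\alpha\le1/4$.
\begin{enumerate}
\item[(i)] Let $\psi$ be an unbiased level-$\alpha$ test that is not almost everywhere equal to $\phi_B$, and let $|\mu|<1$.
Then $\E_{\mu,\sigma}[\phi_B]>\E_{\mu,\sigma}[\psi]$ for all sufficiently small $\sigma$.
\item[(ii)] Some unbiased level-$\alpha$ test is more powerful than $\phi_B$ at some alternative $(0,\sigma)$.
\end{enumerate}
Hence $\phi_B$ is admissible among all level-$\alpha$ tests, and no UMPU test exists.
\end{thm}

For the last sentence, note that a level-$\alpha$ test that is everywhere at least as powerful as $\phi_B$ is unbiased.
By (i) it equals $\phi_B$, and by (ii) it is not UMPU.
In particular, no valid margin satisfies \eqref{eq:intro} with $\delta=0$.

\section{Discussion}

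With unknown variance, equivalence assessment has no exactly optimal solution, but it has one that misses by less than $10^{-10}$.
That solution is a data-dependent margin.
In this range, power therefore gives no practical reason to fix $\Delta$ in advance.

The results have two limits.
First, the comparison is with conditionally valid tests.
Some restriction of this kind is already needed for the one-sided $t$-test (Lehmann and Stein, 1948).
Second, we prove nothing for $\nu<40$ or for levels with $14t^2>\nu$.
We chose these thresholds to keep the estimates checkable by hand, and we do not claim that they are sharp.
It remains open whether an exact UMPU test exists at very small levels.

\section*{References}
{\small
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt}
\item Berger, R.L. and Hsu, J.C. (1996). Bioequivalence trials, intersection-union tests and equivalence confidence sets. \emph{Statist. Sci.} 11, 283--319.
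\item Brown, L.D., Hwang, J.T.G. and Munk, A. (1997). An unbiased test for the bioequivalence problem. \emph{Ann. Statist.} 25, 2345--2367.
\item Elliott, G., M\"uller, U.K. and Watson, M.W. (2015). Nearly optimal tests when a nuisance parameter is present under the null hypothesis. \emph{Econometrica} 83, 771--811.
\item Hodges, J.L. and Lehmann, E.L. (1954). Testing the approximate validity of statistical hypotheses. \emph{J. R. Statist. Soc. B} 16, 261--268.
\item Hoffman, A.J. (1963). On simple linear programming problems. \emph{Proc. Sympos. Pure Math.} 7, 317--327.
\item Hsu, J.C., Hwang, J.T.G., Liu, H.-K. and Ruberg, S.J. (1994). Confidence intervals associated with tests for bioequivalence. \emph{Biometrika} 81, 103--114.
\item Insolia, L., Ma, Y., Boulaguiem, Y. and Guerrier, S. (2025). Bioequivalence assessment for locally acting drugs: a framework for feasible and efficient evaluation. arXiv:2507.22756.
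\item Koobs, S. and Koning, N.W. (2026). Equivalence testing with data-dependent and post-hoc equivalence margins. arXiv:2603.16213.
\item Korman, J. and McCann, R.J. (2015). Optimal transportation with capacity constraints. \emph{Trans. Amer. Math. Soc.} 367, 1501--1521.
\item Lehmann, E.L. and Romano, J.P. (2005). \emph{Testing Statistical Hypotheses}, 3rd ed. Springer.
\item Lehmann, E.L. and Stein, C. (1948). Most powerful tests of composite hypotheses. I. Normal distributions. \emph{Ann. Math. Statist.} 19, 495--516.
\item Munk, A. (2000). An unbiased test for the average equivalence problem: the small sample case. \emph{J. Statist. Plann. Inference} 87, 69--86.
\item Perlman, M.D. and Wu, L. (1999). The emperor's new tests. \emph{Statist. Sci.} 14, 355--369.
\item Romano, J.P. (2005). Optimal testing of equivalence hypotheses. \emph{Ann. Statist.} 33, 1036--1047.
\item Schuirmann, D.J. (1987). A comparison of the two one-sided tests procedure and the power approach for assessing the equivalence of average bioavailability. \emph{J. Pharmacokinet. Biopharm.} 15, 657--680.
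\item Tsuda, Y. (2001). Shape of an approximately unbiased test for the bioequivalence problem (in Japanese). \emph{RIMS K\^oky\^uroku} 1224.
\item Vovk, V. and Wang, R. (2021). E-values: calibration, combination and applications. \emph{Ann. Statist.} 49, 1736--1754.
\end{list}}

\appendix

\section{Proofs for Section~\ref{sec:construction}}\label{app:shape}

On $(0,\pi/2]$, the ratio $F(\varphi)/\sin^\nu\varphi$ is proportional to $\int_0^1w^{\nu-1}(1-w^2\sin^2\varphi)^{-1/2}dw$, so it is increasing.
As $\pi-2\xi<\xi$ and $\sin(\pi-2\xi)=2c\sin\xi$, this gives
\begin{equation}\label{eq:F}
F(\varphi)\le\tfrac12\sin^\nu\varphi,\qquad 1-\alpha_0/\alpha\le(2c)^\nu<1 .
\end{equation}

\subsection{The tangent to the boundary}

Let $P(u)=(x,s)$, and write $y=1-x$, $v=g(u)$ and $\rho^2=x^2+s^2$.
Then
\[
u-y=\rho^2-x,\qquad u-2y=\rho^2-1=v-2(1+x).
\]
The curve is piecewise $C^1$, and we use right derivatives throughout.
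A dot denotes $d/d\log\sqrt u$.

Put $z=\dot\theta/s$.
From $y=\sqrt u\cos\theta$ and $s=\sqrt u\sin\theta$ we get $\dot y=y-s^2z$ and $\dot s=s(1+yz)$.
If $\dot s>0$, the tangent line meets the $x$-axis at $p=1-uz/(1+yz)$.
Direct computation gives
\begin{equation}\label{eq:z}
z=\frac{1-p}{u-y(1-p)},\qquad
\frac1s\frac{d\eta}{d\log\sqrt v}=\frac{1+p}{v-(1+x)(1+p)},
\end{equation}
\begin{equation}\label{eq:gprime}
g'(u)=1-\frac{2y}{u}+\frac{2s^2z}{u}=1-\frac{2(p-x)}{u-y(1-p)} .
\end{equation}
Call $P(u)$ \emph{regular} if $\dot s>0$ and $0\le p\le1$.
For $u<4$ we have $p=1$.
For $u\ge4$, regularity is equivalent to $0\le z\le1/(u-y)$.

For $u\ge4$, let $u_-\ge u_0$ solve $g(u_-)=u$.
We write $x_-$, $s_-$, $p_-$ for the values at $P(u_-)$, and we put $y_-=1+x_-$.
Thus $s_-^2=u-y_-^2$.
Define the following functions of $u$:
\[
\ell=x+x_-=y_--y,\quad L=\Bigl(\frac{s_-}{s}\Bigr)^{\nu},\quad
E=\frac{u-y_-}{L(u-y)},\quad\lambda=\log E,\quad H=\frac1{E-1}.
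\]
Differentiating \eqref{eq:rec} and using \eqref{eq:z} gives
\begin{equation}\label{eq:step}
z=Lz_-,\qquad z_-:=\frac{1+p_-}{u-y_-(1+p_-)} .
\end{equation}
If $z>0$, this is equivalent to
\begin{equation}\label{eq:step2}
\frac1{z(u-y)}=1+\frac{p}{1-p}\,\frac{u}{u-y}
=E\Bigl(1-\frac{p_-}{1+p_-}\,\frac{u}{u-y_-}\Bigr).
\end{equation}

We say that $\Gamma$ is \emph{regular up to} $U\ge4$ if it is defined on $(0,U]$, we have $u_-<u$ on $[4,U]$, and all points with $u<U$ are regular.
This holds for $U=4$.

\begin{lemma}\label{lem:basic}
If $\Gamma$ is regular up to $U$, then the following hold on $[4,U]$, with (b) on $[4,U)$.
\begin{enumerate}
\item[(a)] $y\le c\sqrt u$ and $x>0$. The ratios $x^2/\rho^2$ and $x/\rho^2$ are non-increasing and at most $1/5$.
\item[(b)] $2/3\le g'\le(\rho^2+x)/(\rho^2-x)\le3/2$.
\item[(c)] $y+y_-\ge8/5$ and $y_-\le u/2$. If $u_-\ge4$, then $y_-\le u/4$ and $x,x_-\le3\ell/5$.
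\item[(d)] $-\log L\ge\frac45\nu\ell/u$ and $\lambda\ge-\frac{15}{16}\log L\ge\frac34\nu\ell/u\ge30\ell/u$.
\end{enumerate}
\end{lemma}

\begin{proof}
As $z\ge0$, we have $\theta\ge\xi$, so $y\le c\sqrt u$.
By \eqref{eq:gprime}, $g'$ is increasing in $z$.
It therefore lies between $1-2y/u\ge1-c$ and $(\rho^2+x)/(\rho^2-x)$.
On $[u_0,4)$ we have $g'=1-2c/\sqrt u\in[1/2,1]$.

It follows that $4x=g(u)-g(u_-)>0$ and that $\rho^2=(u+g(u))/2-1$ is increasing.
Since $p\ge0$, the ratio $x/\rho$ is non-increasing, and hence so is $x/\rho^2$.
At $u=4$ we have $x=1-2c$ and $\rho^2=5-4c$.
This proves (a) and (b).

Let $u_1=\max\{u_-,4\}$, with values $x_1$ and $\rho_1$ at $P(u_1)$.
Then $x_1\le x_-$ and $u\le u_1+4x_1$, so that $\rho^2-\rho_1^2=(u-u_1)+2(x-x_1)\le2(x+x_1)$.
From $x/\rho\le x_1/\rho_1$ we obtain $x^2-x_1^2\le2(x+x_1)x_1^2/\rho_1^2$.
Hence
\begin{equation}\label{eq:xdiff}
x-x_1\le2x_1^2/\rho_1^2\le2/5,
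\end{equation}
and $y+y_-=2+x_--x\ge8/5$.
Next,
\begin{equation}\label{eq:outside}
u-2y_-=u_--2(1-x_-)\ge u_--2c\sqrt{u_-}\ge u_-/2 ,
\end{equation}
because $u_-\ge16c^2$.
If $u_-\ge4$, then $u=u_-+4x_-\ge4y_-$.
In that case (b) also gives $x/x_-=(g(u)-g(u_-))/(u-u_-)\in[2/3,3/2]$.
This proves (c).

Finally, $s^2-s_-^2=\ell(y+y_-)$, so $-\log L\ge\frac\nu2\ell(y+y_-)/s^2\ge\frac45\nu\ell/u$.
Moreover, $\log\frac{u-y}{u-y_-}\le2\ell/u\le-\frac1{16}\log L$.
This proves (d).
\end{proof}

The next lemma shows that regularity propagates.

\begin{lemma}\label{lem:key}
\begin{enumerate}
\item[(a)] If $4\le u<g(4)$ and $\Gamma$ is regular up to $u$, then $2L(u-y)<u-2y_-$.
\item[(b)] Let $u\ge4$ and $v=g(u)$, and suppose that $\Gamma$ is regular up to $v$.
With $x$ and $y$ taken at $P(u)$,
\begin{equation}\label{eq:star}
H(v)<1-\frac{2(1+x)}{v}+\omega H(u),\qquad\omega:=\frac{1-(1+x)/v}{1-y/u}.
\end{equation}
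\end{enumerate}
\end{lemma}

\begin{proof}
(a) Here $x_-\ge1-2c>0.48$ and $u<8$, so $\ell/u\ge0.06$.
By Lemma~\ref{lem:basic}(d), $(s_-/s)^{\nu-2}\le\exp(-0.8\cdot38\cdot0.06)<1/5$.
Also $u-y\le\rho^2\le\frac54s^2$.
Therefore $2L(u-y)<s_-^2/2\le u_-/2$, and \eqref{eq:outside} finishes the proof.

(b) We have $(1+x)/v\le1/4$, so \eqref{eq:star} holds if $E(v)>3$.
Assume from now on that $E(v)\le3$.

\emph{Step 1: locating the rows.}
Lemma~\ref{lem:basic} gives $2(1-0.26\sqrt v)\le\ell(v)\le v\log(3)/30$, which forces $v>9$.
It also gives $x\le\frac35\ell(v)\le0.022v$.
Hence $u\ge0.912v>8.2>g(4)$, and so $u_->4$.

For $w\in[u,v]$, the bounds on $g'$ yield
\[
\tfrac23(v-w)\le u-w_-\le\tfrac32(v-w),\qquad g(w)-v\ge\tfrac23(w-u).
\]
Thus $4x_-(w)=w-w_-\le\frac32(v-u)=6x$, and $4\ell(w)=g(w)-w_-\ge\frac53(v-u)$.
Consequently,
\begin{equation}\label{eq:loc}
\frac{x_-(w)}{w}<0.037,\qquad\frac{y_-(w)}{w}\le0.16,\qquad\frac{w}{w-y(w)}\le1.1,\qquad
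\int_u^v\frac{dw}{4\ell(w)}\le\frac35 .
\end{equation}

\emph{Step 2: the derivative of $H$.}
In this step all quantities are taken at a row $w\in[u,v)$.
Using $\dot y=y-s^2z$ and $\dot y_-=y_--s_-^2z_-$, we find
\[
\dot\lambda=\nu(yz-y_-z_-)+\frac{w+s_-^2z_-}{w-y_-}-\frac{w+s^2z}{w-y}.
\]
As $z_-\ge z\ge0$, the last two terms together are at least
\[
\frac{\ell}{w-y}\Bigl(\frac{w}{w-y_-}-(y+y_-)z\Bigr).
\]
This is non-negative, since $y+y_-\le w$ and $z\le1/(w-y_-)$.
Hence
\[
-\dot\lambda\le\nu\bigl(\ell z+y_-z_-(1-L)\bigr).
\]

By Lemma~\ref{lem:basic}(d) and \eqref{eq:loc}, we have $\ell z\le1.1\lambda/30$ and $\nu\ell/w\le4\lambda/3$.
By concavity of $1-e^{-\lambda}$, we also have $1-L\le\frac{16}{15}(1-1/E)$.
Since $H'=-\dot\lambda E/(2w(E-1)^2)$,
\[
4\ell H'\le\frac83\cdot\frac{1.1}{30}\cdot\frac{\lambda^2E}{(E-1)^2}
+\frac83\cdot\frac{16}{15}\cdot0.16\cdot\frac{wz_-\lambda}{E-1}.
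\]
The first term is below $0.1$, because $\lambda^2E\le(E-1)^2$.

For the second term we have two bounds on $z_-$.
Regularity of $P(w)$ gives $wz_-\le wE/(w-y_-)\le E/0.84$.
Regularity of $P(w_-)$ gives $wz_-\le2w/(w-2y_-)\le2/0.68$.
We use the first bound if $\lambda\le1$, where $\lambda E/(E-1)\le1.582$.
We use the second if $\lambda\ge1$, where $\lambda/(E-1)\le0.582$.
In both cases $wz_-\lambda/(E-1)\le1.89$, so the second term is below $0.87$.
Therefore $4\ell H'\le1$.

\emph{Step 3: conclusion.}
By \eqref{eq:loc}, $H(v)-H(u)\le0.6$.
At row $u$ we have $1-\omega\le1.1\cdot2x/u\le1.32\,\ell/u$ and $H\le1/\lambda\le u/(30\ell)$.
Thus $(1-\omega)H(u)\le0.044$, and
\[
H(v)-\omega H(u)\le0.644<1-\tfrac29-0.044\le1-2(1+x)/v .\qedhere
\]
\end{proof}

\subsection{Proof of Proposition~\ref{prp:shape}}

We first check that the inequalities of Lemma~\ref{lem:key} carry regularity forward.
If $4\le u<g(4)$, then $p_-=1$ and $z=2L/(u-2y_-)$.
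So the inequality in part (a) says that $P(u)$ is regular.

Now let $v=g(u)$ with $u\ge4$, where $P(u_-)$ and $P(u)$ are regular.
Equation \eqref{eq:step2} at row $u$, with $p_-\ge0$, gives $1/p\ge1+H(u)u/(u-y)$.
The same equation at row $v$ shows that $P(v)$ is regular if and only if
\begin{equation}\label{eq:crit}
(1+1/p)\bigl(1-(1+x)/v\bigr)\ge1+H(v).
\end{equation}
The left-hand side is at least $2-2(1+x)/v+\omega H(u)$.
So \eqref{eq:star} implies \eqref{eq:crit}.

Let $U$ be the supremum of the numbers up to which $\Gamma$ is regular, and suppose that $U<\infty$.
As $z$ is bounded, $\theta$ has a limit at $U$.
The limit is below $\pi$, because $|y|\le y_-<\sqrt U$.
Also $U_-<U$, since otherwise $x=x_-=0$ at $U$ and \eqref{eq:rec} would give $\alpha_0=0$.
So $\Gamma$ is regular up to $U$, and \eqref{eq:rec} extends it slightly beyond $U$.

The inequalities of Lemma~\ref{lem:key} are strict and involve only the positions of points.
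By continuity they persist slightly beyond $U$, which makes those points regular.
This contradiction shows that $U=\infty$.

Since $\dot s>0$ and $x^2/\rho^2\le1/5$ for $u\ge4$, the curve is a graph $x=h(s)$ over $(0,\infty)$.
The inequality $p\ge0$ says that $h(s)/s$ is non-increasing, and $\theta\ge\xi$ says that $h(s)\ge1-ts/\sqrt\nu$.
The curve meets each row and each horizontal line once, so $\{x<h(s)\}=\{v<g(u)\}$.
Reflection gives the two descriptions of $C$.

A row $u\ge4$ meets $C$ in the arc between the angles $\eta(u_-)$ and $\theta(u)$, which has probability $\alpha_0$.
A row $u<4$ meets $C$ in the arc $\theta<\xi$, minus the points with $g(v)\le u$.
These points satisfy $v\le u_0$ and $\eta\ge\xi$.
They lie in the segment that the left TOST boundary cuts from the disk $u\le4$, and therefore have $\theta\le\pi-2\xi$.
So the row mean lies in $[\alpha_0,\alpha]$.
Columns follow by symmetry, and \eqref{eq:F} gives the bound on $\alpha_0$. \qed

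\section{Proof of Theorem~\ref{thm:main}}\label{app:main}

For $\Delta>0$, the events $\{\Dh_\alpha\le\Delta\}$ and $\{(X,S)\in\Delta C\}$ differ by a null set.
Part (i) for $\mu\ne0$ and part (ii) now follow from Proposition~\ref{prp:shape}.
For $\mu=0$, let $\Delta\downarrow0$ and use that the law at $(\Delta,\sigma)$ tends to the law at $(0,\sigma)$ in total variation.

For part (iii), take $\Delta=1$ and $|\mu|<1$.
In \eqref{eq:f} we then have $a,b>0$ and $a+b=1/(2\sigma^2)$.
We work on the whole quadrant $u,v>0$ and put $\cB=\{v<g(u),\ u<g(v)\}$.
Write $g^j$ for the iterates of $g$.
As $g(u)-u$ is bounded away from zero on bounded sets, $g^j(u)\uparrow\infty$.

\paragraph{Step 1: the potentials.}
Define
\begin{align*}
A(u)&=f(u,gu)-f(g^2u,gu)+f(g^2u,g^3u)-f(g^4u,g^3u)+\cdots,\\
B(v)&=f(gv,v)-f(gv,g^2v)+f(g^3v,g^2v)-f(g^3v,g^4v)+\cdots.
\end{align*}
The terms decrease to zero, so $0\le A(u)\le f(u,gu)$ and $0\le B(v)\le f(gv,v)$.
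The function $\Psi(u,v)=f(u,v)-A(u)-B(v)$ vanishes at all points $(u,gu)$ and $(gv,v)$.
Moreover,
\begin{equation}\label{eq:crude}
\Psi\le f\ \text{ everywhere},\qquad\Psi\ge-f\ \text{ on }\cB .
\end{equation}

Let $T(u,v)=(gv,gu)$.
The vanishing of $\Psi$ at $(u,gu)$ and $(gv,v)$ gives
\begin{equation}\label{eq:Q}
\Psi+\Psi\circ T=Q,\qquad Q(u,v):=(e^{-au}-e^{-a\,gv})(e^{-bv}-e^{-b\,gu}).
\end{equation}
The range of $g$ lies above $u_0$, we have $g\le4$ on $(0,u_0]$, and $g$ increases on $[u_0,\infty)$.
So $u<gv$ implies $gu<g^2v$, and $T$ maps $\cB$ into itself.
As $\Psi\circ T^j\to0$, we obtain
\[
\Psi=\sum_{j\ge0}(-1)^j\,Q\circ T^j ,
\]
where every $Q\circ T^j$ is positive on $\cB$.

\paragraph{Step 2: $\Psi\ge0$ on $\cB$ when $\min\{u,v\}\ge6\sigma^2$.}
The map $T$ preserves this set, so it suffices to show that $Q\circ T\le Q$ on it.
Put
\[
d_1=gv-u,\quad d_2=gu-v,\quad d_1'=g^2u-gv,\quad d_2'=g^2v-gu .
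\]
For $d>0$ we have $1-e^{-d}\le d/(1+d/2)$ and $e^d-1\ge d(1+d/2)$.
Hence
\begin{equation}\label{eq:ratio}
\frac{Q\circ T}{Q}=\frac{1-e^{-ad_1'}}{e^{ad_1}-1}\cdot\frac{1-e^{-bd_2'}}{e^{bd_2}-1}
\le\frac{(d_1'/d_2)(d_2'/d_1)}{1+\frac a2(g^2u-u)+\frac b2(g^2v-v)} .
\end{equation}
Let $w=\max\{\min\{u,v\},4\}$, and take $x,y,s,\rho$ at $P(w)$.

The ratios $d_1'/d_2$ and $d_2'/d_1$ are averages of $g'$ over subintervals of $[\min\{u,v\},\infty)$.
By Lemma~\ref{lem:basic}, and because $g'\le1$ below $4$, both are at most $G=(\rho^2+x)/(\rho^2-x)$.
Using $w\rho^2=(w-y)^2+s^2$, $s^2\le w$ and $w-y\ge0.87w$, we get
\[
G^2-1=\frac{4x}{w}\Bigl(1+\frac{s^2}{(w-y)^2}\Bigr)\le\frac{6x}{w}.
\]

For the denominator, we claim that $g^2r-r\ge4x$ for $r\in\{u,v\}$.
Note that $r\le gw$.
If $r\le w$, then $r=w$ or $r<4=w$, and already $gr-r=4x(r)\ge4x$.
If $w\le r\le gw$, then $g'\ge2/3$ gives
\[
g^2r-r\ge\tfrac23(gw-w)+\tfrac49(r-w)+(gw-r)\ge gw-w=4x .
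\]
The denominator in \eqref{eq:ratio} is thus at least $1+x/\sigma^2$.
As $w\ge6\sigma^2$, this is at least $G^2$.

\paragraph{Step 3: $\Psi\le0$ off $\cB$ when $\min\{u,v\}\ge6\sigma^2$.}
By symmetry of the argument, assume that $v\ge gu$.
If $v=gu$, then $\Psi=0$.
Otherwise choose $u_1>u$ with $gu_1=v$, and let $v_1=\max\{u_1,gu\}<v$.
Then $(u_1,v_1)\in\cB$, so $\Psi(u_1,v_1)\ge0$ by Step 2.
Since $\partial_u\partial_vf>0$,
\[
\Psi(u,v)-\Psi(u,v_1)\le\Psi(u_1,v)-\Psi(u_1,v_1)\le0 .
\]
Repeat this with $v_1$ in place of $v$.
After finitely many steps we reach $gu$, so $\Psi(u,v)\le\Psi(u,gu)=0$.

\paragraph{Step 4: comparing powers.}
Let $\psi$ be conditionally valid, and put $\psi_0=(\alpha_0/\alpha)\psi$.
The row and column means of $\psi_0$ are at most those of $\I_C$.
As $A$ and $B$ are non-negative and $m$-integrable,
\[
\int(\psi_0-\I_C)f\,dm\le\int(\psi_0-\I_C)\Psi\,dm\le\int_{\min\{u,v\}<6\sigma^2}f\,dm .
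\]
The second inequality uses Steps 2 and 3 together with \eqref{eq:crude}.

Under $(\mu,\sigma)$, both $u/\sigma^2$ and $v/\sigma^2$ are noncentral $\chi^2_{\nu+1}$ variables.
After normalizing $f$, we obtain
\[
\frac{\alpha_0}{\alpha}\,\E_{\mu,\sigma}[\psi]-\Pr_{\mu,\sigma}(C)\le2\Pr(\chi^2_{\nu+1}<6).
\]
Together with \eqref{eq:F}, this proves (iii). \qed

\section{Proof of Proposition~\ref{prp:nested}}\label{app:nested}

The TOST margins are monotone in $\alpha$ and lie above ours.
So it suffices to show that $\theta(u)$ is non-decreasing in $\alpha\in I_\nu$.

We first show that
\begin{equation}\label{eq:J}
J(u):=(g(u)/u)^{(\nu-1)/2}g'(u)\ge1\qquad\text{for }u\ge u_0 .
\end{equation}
For $u<4$, this follows from $g'\ge1/2$ and $g(u)/u\ge1.48$.
For $u\ge4$, put $k=\nu x/u$.
Bernoulli's inequality gives $J\ge(1+1.95k)g'$, which is at least one if $k\ge0.3$.

If $k<0.3$, then $1-0.26\sqrt u\le x<0.0075u$, so $u>12$.
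Lemma~\ref{lem:basic} then gives $\ell\le2.5x$, $y_-\le0.1u$ and $s_-^2\ge\frac45(u-2y_-)\ge0.64u$.
By \eqref{eq:z} and \eqref{eq:step},
\[
\frac{1-p}{u-y_-}\ge z\ge\frac{L}{u-y_-},\qquad\text{so}\qquad
p\le1-L\le-\log L\le\frac{\nu\ell y_-}{s_-^2}\le0.4\,ku .
\]
Now \eqref{eq:gprime} gives $1-g'\le2p/(0.9u)\le k$.
Hence $J\ge(1+1.95k)(1-k)\ge1$, which proves \eqref{eq:J}.

By induction along \eqref{eq:rec}, $\theta$ is locally Lipschitz in $(u,\alpha)$.
It is smooth away from the locally finite family of curves $u=g^j(4)$.
Let $D(u)=\partial_\alpha F(\theta(u))$, so that $D=1$ for $u<4$.

In the coordinates $(u,v)$, the measure $m$ has a symmetric density $k_m(u,v)$.
Its row integrals $M(u)$ are proportional to $u^{(\nu-1)/2}$.
For $u>4$, the recursion reads $\int_{u_-}^{g(u)}k_m(u,v)\,dv=\alpha_0M(u)$.
Differentiate this in $\alpha$, using
\[
D(u)=\frac{k_m(u,g(u))\,\partial_\alpha g(u)}{M(u)},\qquad
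\partial_\alpha u_-=-\frac{(\partial_\alpha g)(u_-)}{g'(u_-)} .
\]
The result is
\[
D(u)=\alpha_0'-D(u_-)/J(u_-),\qquad\alpha_0':=d\alpha_0/d\alpha .
\]
As $F(\pi-2\xi)$ decreases in $\alpha$, we have $\alpha_0'\ge1$.
By \eqref{eq:J} and induction, $0\le D\le\alpha_0'$ almost everywhere.
Continuity then gives monotonicity for every $u$. \qed

\section{Proofs for Section~\ref{sec:exact}}\label{app:exact}

\subsection{The exactly unbiased test}

Let $u_*=4c^2$ and $v_*=4(1-c^2)$.
Along the TOST boundary, $g$ attains its minimum $v_*$ at $u_*$.
A row $u\in(v_*,4]$ crosses the left TOST boundary at the two angles
\[
\eta_{1,2}=\pi/2-\xi\mp\arccos\sqrt{v_*/u}.
\]
The Brown--Hwang--Munk boundary has $\theta(u)=\xi$ for $u\le v_*$, and
\begin{equation}\label{eq:bhm}
F(\theta(u))=\alpha+F(\eta_2)-F(\eta_1),\qquad v_*<u\le4 .
\end{equation}
It continues by \eqref{eq:rec} with $\alpha$ in place of $\alpha_0$.
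In this appendix, $\Gamma$, $g$ and $h$ refer to this curve.

\begin{lemma}\label{lem:bhm}
Under Assumption~\ref{asm}, this curve is defined for all $u>0$ and is the graph of a positive function $h$, and $2/3\le g'\le3/2$ on $[4,\infty)$.
The test
\[
\phi_B=\I\{|x|<h(s)\}=\I\{v<g(u),\ u<g(v)\}
\]
has all row and column means equal to $\alpha$, and it is unbiased.
\end{lemma}

\begin{proof}
The inequality $\theta\ge\xi$ now holds by construction.
On $(v_*,4]$ we have $z\ge0$ and $F(\theta)-\alpha\le F(\pi-2\xi)$.
Comparing the density of $F$ on the two intervals gives
\[
\theta-\xi\le2(2c)^{\nu-1}(\pi/2-\xi)\le(\pi/2-\xi)/10 .
\]
So on this range $0.9c\le\cos\theta\le c$, and hence $\dot s>0$, $g'>0$ and $p\le1$.
On the range $R_1=[4,g(4))$, equation \eqref{eq:step} therefore gives
\[
-L/y_-<z\le2L/(u-2y_-).
\]

We repeat the continuation argument of Appendix~\ref{app:shape}.
On $R_1$ we replace regularity by the weaker condition $-0.036\le z\le1/(u-y)$, which implies $\dot s>0$ and $0\le p\le2$.
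Beyond $R_1$ we require regularity as before.
Four points need checking.

First, Lemma~\ref{lem:basic} remains true.
On $R_1$, equation \eqref{eq:gprime} gives $g'\ge0.74-0.072>2/3$.
At $u=4$, both ratios in part (a) are at most $1/5$, since $\cos\theta>0$.
In part (c), the inequality $x_1\le x_-$ weakens to $x_1\le x_-+0.2c$ when $u_-<4$.
This is compensated in \eqref{eq:xdiff}, because then $2x_1^2/\rho_1^2\le\frac25x_1\le\frac25-0.72c$.

Second, the weaker condition propagates through $R_1$.
Lemma~\ref{lem:key}(a) holds with the same proof and gives the upper bound on $z$.
For the lower bound, $\ell\ge(1-2c)+(1-c\sqrt8)>0.74$.
So $L\le\exp(-32\cdot0.74/8)<0.052$ and $L/y_-<0.052/1.48<0.036$.

Third, let $u\in R_1$ and $v=g(u)$.
From $g'\ge2/3$ we get $x\ge\frac23x(4)$, while $u\le4+4x(4)$ and $x(4)\ge0.48$.
Hence $x/v\ge0.044$.
It follows that $\lambda(v)\ge30\cdot\frac53\cdot0.044=2.2$, so $H(v)<1/8$.
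As $p\le2$, the left-hand side of \eqref{eq:crit} is at least $9/8$.
Thus $P(v)$ is regular.

Fourth, Lemma~\ref{lem:key}(b) remains true for $u\ge g(4)$.
By \eqref{eq:loc}, the points $P(w_-)$ in its proof satisfy $x_-/w<0.037$.
By the third point they are not in $R_1$, so they are regular.

The continuation argument therefore applies, and the curve is a graph as before.
Rows $u\le v_*$ have mean $\alpha$ trivially, rows in $(v_*,4]$ by \eqref{eq:bhm}, and the remaining rows by the recursion.
Finally, the conditional probability of $|X|<h(S)$ given $S$ decreases in $|\mu|$, so $\phi_B$ is unbiased.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:exact}(i)}

Let $\zeta=\phi_B-\psi$.
It has zero row and column means, is non-negative on $\cB=\{\phi_B=1\}$, and is non-positive elsewhere.
Subtracting $f(u,gu)+f(gv,v)$ from $f$ does not change $\int\zeta f\,dm$.
The resulting function is non-positive off $\cB$.
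Hence
\[
\int\zeta f\,dm\ge\int_\cB\zeta f\,\bigl(1-e^{-b(gu-v)}-e^{-a(gv-u)}\bigr)\,dm .
\]

Write $f=e^{-W/\sigma^2}$, where $W=((1+\mu)u+(1-\mu)v)/4$.
The set $\{\zeta>0\}$ has positive measure.
Let $W_0$ be the essential infimum of $W$ on it.

On $\{W\le W_0+1\}$, the sum $(gu-v)+(gv-u)=4x(u)+4x(v)$ is bounded away from zero.
So on that part of $\cB$ the bracket is at least $-e^{-\kappa/\sigma^2}$, for some $\kappa\in(0,1)$ that does not depend on $\sigma$.
On the rest of $\cB$ it is at least $-1$.
The negative part of the integral is therefore $O(e^{-(W_0+\kappa)/\sigma^2})$ as $\sigma\downarrow0$.

On the other hand, $\{\zeta>0,\ W<W_0+\kappa/2\}$ has a subset of positive measure on which $gu-v$ and $gv-u$ are both bounded away from zero.
For small $\sigma$, this subset contributes at least a positive constant times $e^{-(W_0+\kappa/2)/\sigma^2}$.
So the integral is positive for all small $\sigma$. \qed

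\subsection{Proof of Theorem~\ref{thm:exact}(ii)}

\paragraph{Step 1: an improving cycle.}
For small $\tau>0$, put $v_1=v_*-\tau$ and $v_1'=v_*+\tau$, and then
\[
u_2=gv_1+\tau,\quad u_2'=gv_1'-\tau,\quad v_3=gu_2-\tau,\quad v_3'=gu_2'+\tau .
\]
By \eqref{eq:bhm}, the difference $d=u_2'-u_2$ is positive and of exact order $\sqrt\tau$.
By Lemma~\ref{lem:bhm}, $0<v_3'-v_3\le\frac32d+2\tau$.
Choose $u_4\in(gv_3,gv_3')$, and consider the points
\begin{align*}
\text{plus: }&\ (u_*,v_1'),\ (u_2,v_1),\ (u_2',v_3'),\ (u_4,v_3);\\
\text{minus: }&\ (u_*,v_1),\ (u_2',v_1'),\ (u_2,v_3),\ (u_4,v_3').
\end{align*}
The plus points lie outside the closure of $\cB$, and the minus points lie in $\cB$.
Each row and column that occurs has one point of each sign.

Take $\mu=0$, so that $a=b$, and write $w_2=gv_*$ and $w_3=gw_2$.
We compute the signed sum of $f$ over the eight points.
The pair on row $u_*$ contributes $O(\tau)=o(d)$, and the pair on row $u_4$ contributes a positive amount.
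The sum is therefore at least
\[
a\,d\,e^{-aw_2}\bigl(e^{-av_*}-\tfrac52e^{-aw_3}\bigr)+o(d).
\]
Since $w_3>v_*$, we can fix $a$ so large that this is positive for all small $\tau$.

Place equal small squares in the $(u,v)$-plane around the eight points.
Let $\zeta_0=\pm1/k_m$ on these squares and zero elsewhere, where $k_m$ is the density of $m$ in these coordinates.
Put $\zeta(x,s)=\zeta_0(x,s)+\zeta_0(-x,s)$.
Then $\zeta$ is bounded, is even in $x$, has zero row and column means, and satisfies $\int\zeta f\,dm>0$.
For small $\epsilon>0$, the function $\psi=\phi_B+\epsilon\zeta$ is a test.
It has rejection probability $\alpha$ when $|\mu|=1$, and it beats $\phi_B$ at the chosen alternative.

\paragraph{Step 2: the location of the perturbation.}
Up to reflection, the support of $\zeta$ can be taken arbitrarily close to the four points $P(u_*)$, $P(v_*)$, $P(w_2)$ and $P(w_3)$.
All four have $x<1$.
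Indeed, for $4\le u\le13$, inequality \eqref{eq:F} gives $F(\eta(u_-))\le\frac12(12/13)^{20}<1/4$, so that $\theta(u)<\pi/2$.
In particular $w_2<8$ and $w_3<12$.

For $0\le\mu\le1$, the distance from $(\mu,0)$ to $\Gamma$ is at most $(1-\mu)\sin\xi$.
Each of the four points is strictly farther away.
The last three have $s>1$.
The first lies on the TOST boundary at distance $2c$ from $(1,0)$, whereas the foot of the perpendicular from $(\mu,0)$ is at distance $(1-\mu)c$.
For $\mu\ge1$, we compare with a fixed short piece of $\Gamma$ near $(1,0)$ and use that the four points have $x<1$.

By compactness of $[0,1]$, there is thus a $\kappa>0$ with the following property.
For every $\mu\ge0$ there is an interval of length $\kappa$ in $[\kappa,1]$ on which $h(s)\ge\kappa$ and
\begin{equation}\label{eq:closer}
(h(s)-\mu)^2+s^2\le(|x'|-\mu)^2+s'^2-\kappa(1+\mu)
\end{equation}
for all $(x',s')$ in the support of $\zeta$.

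\paragraph{Step 3: unbiasedness.}
Up to the same positive factor, for $\mu>0$,
\begin{align*}
-\partial_\mu\E_{\mu,\sigma}[\phi_B]&\propto\int_0^\infty s^{\nu-1}e^{-((h-\mu)^2+s^2)/2\sigma^2}\bigl(1-e^{-2\mu h/\sigma^2}\bigr)\,ds,\\
\partial_\mu\E_{\mu,\sigma}[\zeta]&\propto\int\zeta\,e^{-(x^2+s^2+\mu^2)/2\sigma^2}\,
\frac{x\sinh(\mu x/\sigma^2)-\mu\cosh(\mu x/\sigma^2)}{\sigma^2}\,dm .
\end{align*}
The last fraction is at most $\mu\sigma^{-2}(1+x^2\sigma^{-2})e^{\mu|x|/\sigma^2}$ in absolute value.
In the first integral we keep only the interval from Step 2 and use $1-e^{-r}\ge r/(1+r)$.
With \eqref{eq:closer}, this gives a constant $K$ such that
\[
\frac{|\partial_\mu\E_{\mu,\sigma}[\zeta]|}{-\partial_\mu\E_{\mu,\sigma}[\phi_B]}
\le K(1+\sigma^{-2})(1+\mu\sigma^{-2})\,e^{-\kappa(1+\mu)/2\sigma^2}.
\]
The right-hand side is bounded over all $\mu,\sigma>0$.
So for small $\epsilon$, the power of $\psi$ is non-increasing in $|\mu|$ for every $\sigma$.
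As it equals $\alpha$ at $|\mu|=1$, the test $\psi$ is unbiased at level $\alpha$. \qed

\end{document}
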